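\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\crit}{\operatorname{cr}}

\title{The Asymptotics of the Betti Numbers and the Homotopy Type of Scale-Free Clique Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The configuration model and the Chung--Lu graph are the standard null models for networks whose degrees follow a power law with exponent $\tau\in(2,3)$. We determine the higher homology of their clique complexes to first order. On $n$ nodes, the Betti number at every dimension $q\ge2$ is asymptotic to $c_q\,n^{\tau(3-\tau)/2}$ with $c_q>0$, so the exponent does not depend on the dimension. Torsion of every prime-power order occurs at the same rate. Up to a negligible number of higher-dimensional cells, the complex is a wedge of suspensions with a graph attached. We prove these results for a two-parameter family of graphs that has the connection probabilities of preferential attachment on its boundary. We also show that in threshold geometric scale-free graphs the Betti numbers are asymptotically linear at all positive dimensions.
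\end{abstract}

\section{Introduction}

Many social, biological and technological networks have degrees that follow a power law with an exponent $\tau\in(2,3)$. Topological data analysis describes such a network by the Betti numbers $\beta_q$ of its clique complex, which count $q$-dimensional holes. To interpret these counts, one has to know how many holes the degrees produce by themselves.

Siu, Samorodnitsky, Yu and He \cite{SSYH} began the rigorous study of the higher Betti numbers of scale-free networks. They considered preferential attachment with $m\ge 2q$ edges per node. For $q\ge2$ and $\chi=(\tau-2)/(\tau-1)$, they showed that $E\beta_q$ is $\Theta(n^{1-2q\chi})$, $\Theta(\log n)$ or $O(1)$, according as $2q\chi$ is less than, equal to or greater than $1$. They asked for sharper estimates, for the homotopy type, for the effect of removing nodes, and for other scale-free complexes.

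In this paper we treat the models in which the degrees are the only structure: the Chung--Lu, Norros--Reittu and generalized random graphs, and the erased configuration model. We prove that
\[
\beta_q\big/n^{\tau(3-\tau)/2}\longrightarrow c_q\in(0,\infty)\qquad\text{for every }q\ge2,
\]
and we give an integral formula for $c_q$. The same law of large numbers holds for each kind of torsion. Both follow from a description of the homotopy type. We also treat a geometric model. The three usual mechanisms behind a power law turn out to give three different topologies.

\begin{center}
\begin{tabular}{|l|l|}
\hline
Mechanism & Order of $E\beta_q$ for $q\ge2$\\ \hline\hline
Preferential attachment \cite{SSYH} & $n^{1-2q\chi}$ for small $q$, bounded for large $q$\\ \hline
Prescribed expected degrees (Theorem \ref{thm:betti}) & $n^{\tau(3-\tau)/2}$ for all $q$\\ \hline
Geometry (Theorem \ref{thm:geo}) & $n$ for all $q$\\ \hline
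\end{tabular}
\end{center}

Our main theorems cover a family of graphs that interpolates between the first two rows. In this family, the growth exponent of $\beta_q$ is a decreasing linear function of $q$, cut off at a positive level. That level tends to zero at the preferential attachment end, where our formula reduces to the three orders of magnitude in \cite{SSYH}.

\paragraph{Scale-Free Networks} The models above are described in \cite{Hof}. The interpolating connection probabilities are borrowed from percolation theory; see for instance \cite{GLM}. Janssen, van Leeuwaarden and Shneer \cite{JLS} found that the expected number of $q$-simplices in the Chung--Lu graph has order $n^{(q+1)(3-\tau)/2}$ for $q\ge2$. Bl\"asius, Katzmann and Stegehuis \cite{BKS} counted maximal cliques, using induced complements of matchings, which are the graphs of octahedral spheres. On the topological side, Siu \cite{Siu} showed that the growth rates in \cite{SSYH} hold with high probability, and found the homotopy-connectivity of the infinite preferential attachment complex. Hirsch and Juh\'asz \cite{HJ} proved a central limit theorem for Betti numbers in a spatial model with light-tailed degrees. We know of no earlier result that gives even the order of $\beta_2$ for the Chung--Lu graph or the configuration model with $\tau\in(2,3)$.

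\paragraph{Comparison with Other Random Simplicial Complexes} The Erd\H{o}s--R\'enyi clique complex with edge probability $n^{-a}$, $1/(d+1)<a<1/d$, has reduced rational homology only at dimension $d$ \cite{K09,K14}, and it collapses to that dimension \cite{Mal}. The preferential attachment complex has homology at finitely many dimensions. The Chung--Lu complex differs from both in two ways.
\begin{itemize}
\item Its average degree is bounded, yet every dimension $q\ge2$ carries polynomially many holes, and no such dimension dominates another.
\item Torsion is as common as free homology, up to constant factors.
\end{itemize}

\paragraph{Dominating Cycles and Proof Synopsis} Nodes of degree about $\sqrt n$ form a dense random graph, which we call the core. The core contains a great many spheres, but the largest hubs cone them off. The holes come from nodes of the much smaller degree $n^{(\tau-2)/2}$, of which there are about $n^{\tau(3-\tau)/2}$. Such a node has a bounded number of neighbours in the core, and these span any given finite graph with positive probability. This link is coned off twice, by the node and by a hub, so its suspension appears in the complex.

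The main difficulty is to show that nodes of larger degree contribute little. Counting simplices or small spheres cannot do this, because there are far more of them than there are holes. Indeed, deleting hubs can raise the Betti numbers by a power of $n$ (Proposition \ref{prop:hubs}).

\paragraph{Proof Techniques} Following \cite{SSYH}, we add nodes one at a time and study their links. Our links have unbounded size, so we replace each by a small CW complex. For this we use a recursion that starts from the star of a pivot vertex and adds its non-neighbours. Such recursions are known from clique enumeration \cite{BK} and from extremal bounds on Betti numbers \cite{Ada}. With the vertex of largest expected degree as the pivot, each cell is witnessed by a family of non-adjacent pairs with no common neighbour. We show that the expected number of cells has the right order, which reduces the problem to a Poisson limit.

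\paragraph{Paper Outline} Section \ref{sec:main} states the results and Section \ref{sec:prelim} collects tools. Section \ref{sec:decomp} gives a deterministic decomposition, and Section \ref{sec:proof} proves the two main theorems. Sections \ref{sec:cm}--\ref{sec:hubs} treat the configuration model, the geometric model and hub deletion. Section \ref{sec:future} lists open questions.

\section{Basic Definitions and Main Results}\label{sec:main}

Throughout, $\tau\in(2,3)$, $\gamma=1/(\tau-1)\in(1/2,1)$ and $\chi=1-\gamma$. The clique complex of a graph has a simplex for each complete subgraph. We write $\Sigma$ for unreduced suspension, and $\widehat L$ for the complex $L$ with its isolated vertices removed.

\paragraph{Scale-Free Graphs} Nodes with small labels, which we call \emph{early}, have large degrees.

\begin{definition}[Scale-Free Clique Complex]\label{def:model}
Let $\alpha\in(\chi,\gamma]$ and $b>0$. Let $\kappa:[0,\infty)\to[0,1]$ be continuous and nondecreasing, with $\kappa(x)\sim x$ as $x\to0$ and $1-\kappa(x)=O(x^{-\gamma/\alpha})$ as $x\to\infty$. Join nodes $i<j$ of $\{1,\dots,n\}$ independently with probability
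\[
\kappa\Big(\frac bn\Big(\frac ni\Big)^{\gamma}\Big(\frac nj\Big)^{\alpha}\Big).
\]
Let $X_n$ be the clique complex of this graph.
\end{definition}

Node $i$ has expected degree of order $(n/i)^\gamma$, so the degree exponent is $\tau$ for every $\alpha$. For $\alpha=\gamma$, the choices $\kappa(x)=\min(1,x)$, $1-e^{-x}$ and $x/(1+x)$ give the Chung--Lu, Norros--Reittu and generalized random graphs. At the excluded endpoint $\alpha=\chi$, the connection probabilities have order $i^{-(1-\chi)}j^{-\chi}$, as in preferential attachment.

The size of the core and the number of nodes that create holes at high dimensions have orders
\[
N=(b\,n^{\alpha+\gamma-1})^{1/(\alpha+\gamma)}\qquad\text{and}\qquad R=N^{1+1/\alpha}.
\]
We have $N\to\infty$ and $n/R\to\infty$, since $0<(\alpha+\gamma-1)(1+\alpha)<\alpha(\alpha+\gamma)$. Put
\[
a_q=\begin{cases}R^{2q\alpha}n^{1-2q\alpha}&\text{if }2q\alpha<1,\\ R\log(n/R)&\text{if }2q\alpha=1,\\ R&\text{if }2q\alpha>1.\end{cases}
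\]
For $\alpha=\gamma$ the third case always applies, and $R=b^{\tau(\tau-1)/2}\,n^{\tau(3-\tau)/2}$.

\paragraph{Links and Their Limit} Let $L^{(t)}$ be the clique complex on the neighbours of node $t$ that are earlier than $t$. Call $t$ \emph{good} if every vertex of $\widehat L^{(t)}$ is equal or adjacent to node $1$, and \emph{bad} otherwise.

\begin{definition}[Limit Link]
Let $\mu(ds)=s^{-\gamma}ds$ on $(0,\infty)$, and let $M>0$. Take a Poisson process of intensity $M\mu$, and join its points $s<u$ independently with probability $\kappa(s^{-\gamma}u^{-\alpha})$. Let $\Lambda(M)$ be the clique complex on the non-isolated points.
\end{definition}

This complex is almost surely finite. Indeed, the process has a first point, and the expected number of edges inside $(\epsilon,\infty)$ is finite because $2\gamma\ge\alpha+\gamma>1$. For a nonnegative function $\varphi$ of finite complexes, put $\Phi(M)=E\varphi(\Lambda(M))$ and
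\[
I_q(\varphi)=\begin{cases}(1-2q\alpha)^{-1}\lim_{M\to0}M^{-2q}\Phi(M)&\text{if }2q\alpha<1,\\ \lim_{M\to0}M^{-2q}\Phi(M)&\text{if }2q\alpha=1,\\ \int_0^\infty\Phi(u^{-\alpha})\,du&\text{if }2q\alpha>1.\end{cases}
\]
The existence of these limits, for the functions we use, is part of the results.

\paragraph{Main Results}

\begin{theorem}[Betti Numbers]\label{thm:betti}
For every $q\ge2$ and every field $\F$,
\[
\frac{\beta_q(X_n;\F)}{a_q}\longrightarrow I_q\big(\beta_{q-1}(\,\cdot\,;\F)\big)\in(0,\infty)\qquad\text{in }L^1.
\]
\end{theorem}

\begin{theorem}[Homotopy Type and Torsion]\label{thm:homotopy}
Let $W_n=\bigvee_t\Sigma\widehat L^{(t)}$, the wedge being over the good nodes with $\widehat L^{(t)}\neq\emptyset$.
\begin{enumerate}
\item $X_n$ is homotopy equivalent to a CW complex that contains $W_n$ as a subcomplex. For every $q\ge2$, the expected number of $q$-cells outside $W_n$ is $o(a_q)$.
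\end{enumerate}
Suppose now that $q\ge2$ and $2q\alpha>1$. Each of the following numbers, divided by $R$, converges in $L^1$ to a constant in $(0,\infty)$:
\begin{enumerate}\setcounter{enumi}{1}
\item the number of good nodes with $\widehat L^{(t)}\simeq F$, for any finite connected complex $F$ with $H_{q-1}(F;\Z)\ne0$;
\item the number of summands $\Z/p^j$ in the primary decomposition of $H_q(X_n;\Z)$, for any prime $p$ and any $j\ge1$.
\end{enumerate}
\end{theorem}

In the \emph{erased configuration model}, node $i$ has $d_i$ half-edges. These are paired uniformly at random, loops are deleted, and repeated edges are merged. We assume that the sum $D=\sum d_i$ is even and that, for positive constants $c,C,\rho,\bar d$,
\begin{equation}\label{eq:degrees}
c\le\frac{d_i}{(n/i)^\gamma}\le C,\qquad \frac{d_i}{(n/i)^\gamma}\to\rho\ \text{ whenever }i,\frac ni\to\infty,\qquad \frac Dn\to\bar d.
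\end{equation}
This covers i.i.d.\ positive degrees with $P(d>x)\sim(\rho/x)^{\tau-1}$, after the usual parity correction. Their order statistics satisfy \eqref{eq:degrees} almost surely, with random $c$ and $C$, when they are represented through partial sums of exponential variables.

\begin{theorem}[Configuration Model]\label{thm:cm}
Theorems \ref{thm:betti} and \ref{thm:homotopy} hold for the erased configuration model, with $\alpha=\gamma$, $\kappa(x)=1-e^{-x}$ and $b=\rho^2/\bar d$, and with all limits taken in probability.
\end{theorem}

The \emph{threshold geometric inhomogeneous random graph} \cite{BKL} is built on a unit-rate Poisson process on the $d$-dimensional cubical torus of volume $n$, with the maximum norm. The points have independent weights with $P(w>x)=x^{1-\tau}$ for $x\ge1$. Points $u,v$ are joined when $\operatorname{dist}(u,v)^d\le w_uw_v$.

\begin{theorem}[Geometric Model]\label{thm:geo}
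For all $d,q\ge1$ and every coefficient field, the clique complex of this graph satisfies $\beta_q/n\to c$ in $L^1$ for some $c\in(0,\infty)$.
\end{theorem}

Finally, the cancellation behind Theorem \ref{thm:betti} depends on the hubs.

\begin{proposition}[Hub Deletion]\label{prop:hubs}
Let $\alpha=\gamma$ and $q\ge2$. There is $h=o(n)$ such that, after deleting nodes $1,\dots,h$ from $X_n$, with high probability $\beta_q\ge n^{(q+2)(3-\tau)/4}$. For large $q$ this is superlinear in $n$.
\end{proposition}

\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive constants that may depend on $q$ and the model, but not on $n$ or on the nodes involved.

\subsection{Connection Probabilities}\label{sec:hyp}

We identify node $i$ with its \emph{position} $s=i/N$. In Definition \ref{def:model}, positions $s<u$ are joined with probability $\kappa(s^{-\gamma}u^{-\alpha})$. Put
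\[
k(s,u)=\min(1,s^{-\gamma}u^{-\alpha}),\qquad \omega(s)=\min(1,s^{-\alpha}).
\]

To include the configuration model, we work under weaker assumptions. We assume that $N\to\infty$, that $n/R\to\infty$, and that our graph $G$ satisfies $G^-\subseteq G\subseteq G^+$, where the states of different pairs of nodes in $(G^-,G^+)$ are independent. For positions $s<u$ we assume
\begin{gather}
P(su\in G^+)\le Ck(s,u),\quad P(su\in G^-)\ge ck(s,u),\quad P(su\notin G^-)\le C(su)^\gamma,\label{eq:H1}\\
P(su\in G^\pm)=(1+o(1))\,\kappa(s^{-\gamma}u^{-\alpha})\quad\text{uniformly over }s>1/K,\text{ for each fixed }K.\label{eq:H2}
\end{gather}
Definition \ref{def:model} satisfies these with $G^\pm=G$. The last bound in \eqref{eq:H1} is trivial for $s>1$, and for $s\le1$ it follows from $(s^\gamma u^\alpha)^{\gamma/\alpha}\le(su)^\gamma$.

Let $\mu_N$ give mass $s^{-\gamma}/N$ to each position $s$, and let
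\[
M_t=(R/t)^\alpha=N(N/t)^\alpha.
\]
Then an earlier position $s$ is joined to node $t$ in $G^+$ with probability at most $CM_t\,\mu_N(\{s\})$. For nonincreasing $g\ge0$ we have $\int g\,d\mu_N\le\int g\,d\mu$. Since $\alpha>\chi$ and $1/2<\gamma<1$, we get, for $y>0$ and $Y\ge1$,
\begin{equation}\label{eq:integrals}
\int\omega\,d\mu_N\le C,\qquad \int k(s,y)\,\mu_N(ds)\le Cy^{-\alpha\chi/\gamma},\qquad \int_{[Y,\infty)}\omega\,d\mu_N\le CY^{\chi-\alpha}.
\end{equation}

\subsection{Mapping Cones and Homological Algebra}

Adding a vertex to a clique complex produces the mapping cone of the inclusion of its link. An empty link adds a point. The homotopy type of a mapping cone does not change if the map is deformed, or composed on either side with a homotopy equivalence. The mapping cone of a cellular map $A\to B$ consists of $B$, an apex, and one $(j+1)$-cell for each $j$-cell of $A$. For these facts and cellular approximation, see \cite{Hat}.

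\begin{lemma}\label{lem:algebra}
Let $(Z,W)$ be a finite CW pair with at most $e_j$ cells of dimension $j$ outside $W$, for $j=q,q+1$. Then the Betti numbers of $Z$ and $W$ at dimension $q$, over any field, differ by at most $e_q+e_{q+1}$. The numbers of summands $\Z/p^j$ in $H_q(Z;\Z)$ and $H_q(W;\Z)$ differ by at most $2(e_q+e_{q+1})$.
\end{lemma}

\begin{proof}
By the exact sequence of the pair, the map $f:H_q(W)\to H_q(Z)$ has a kernel with at most $e_{q+1}$ generators and a cokernel with at most $e_q$ generators. This proves the first claim.

The same bounds hold for $p^iH_q(W)\to p^iH_q(Z)$, whose kernel lies in $\ker f$ and whose cokernel is a quotient of $\operatorname{coker}f$. Let $g_i(H)$ be the least number of generators of the $\Z_{(p)}$-module $p^iH\otimes\Z_{(p)}$. The least number of generators is monotone under submodules and quotients, and subadditive in extensions. Hence $g_i(H_q(W))$ and $g_i(H_q(Z))$ differ by at most $e_q+e_{q+1}$. The number of summands $\Z/p^j$ is $g_{j-1}-g_j$.
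\end{proof}

\subsection{Critical Sequences and Ladders}

Let $L$ be a finite clique complex with a totally ordered vertex set $V$. We write $u\sim v$ for adjacency.

\begin{definition}[Critical Sequence]
Put $V_1=V$. A sequence $(v_1,\dots,v_q)$ is \emph{critical} if the following procedure can be carried out for $i=1,\dots,q$ and ends with $V_{q+1}=\emptyset$. Let $z_i=\min V_i$, require that $v_i\in V_i\setminus\{z_i\}$ and $v_i\not\sim z_i$, and put
\[
V_{i+1}=\{u\in V_i:\ u\sim v_i,\text{ and }(u\sim z_i\text{ or }u<v_i)\}.
\]
Let $\crit_q(L)$ be the number of critical sequences of length $q$.
\end{definition}

\begin{lemma}\label{lem:cells}
If $L\neq\emptyset$, then $L$ is homotopy equivalent to a CW complex that has a base point and $\crit_q(L)$ further cells of dimension $q-1$ for each $q\ge1$.
\end{lemma}

\begin{proof}
We induct on $|V|$. The complex spanned by $z_1$ and its neighbours is a cone, which we replace by the base point. Add the other vertices $v_1$ in increasing order. When $v_1$ is added, its link is the clique complex on $V_2$.

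If $V_2=\emptyset$, we gain a $0$-cell, and $(v_1)$ is critical. Otherwise, replace the link by the CW complex given by induction and make the attaching map cellular. Then collapse the edge that joins the apex to the image of the link's base point. We gain one $(q-1)$-cell for each critical sequence $(v_2,\dots,v_q)$ of the link. These correspond to the critical sequences of $L$ that start with $v_1$.
\end{proof}

\begin{definition}[Ladder]
A \emph{$q$-ladder} is a tuple $(z_1,v_1,\dots,z_q,v_q)$ of distinct vertices such that
\begin{itemize}
\item $z_1<\dots<z_q$, and $z_i<v_i$ and $z_i\not\sim v_i$ for every $i$; and
\item whenever $i<j$ and $u\in\{z_j,v_j\}$, we have $u\sim v_i$, and also $u\sim z_i$ if $u>v_i$.
\end{itemize}
\end{definition}

A critical sequence together with its $z_i$'s is a ladder. The $2q$ vertices of this ladder have \emph{no common neighbour} in $L$, since a common neighbour would lie in $V_{q+1}$.

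For a ladder with $q\ge2$, we write $y$ for the latest $v_i$ and $w$ for its partner $z_i$. We write $x$ for the earliest $v_i$ and $z$ for its partner. The definition gives
\begin{equation}\label{eq:ladder}
\begin{gathered}
y\text{ is adjacent to every other vertex of the ladder except }w;\\
w>z\ \Rightarrow\ w\sim x;\qquad w>x\ \Rightarrow\ w\sim z.
\end{gathered}
\end{equation}

Let $q\ge2$. An isomorphism invariant $\varphi$ of finite clique complexes is \emph{$q$-admissible} if $\varphi(L)=\varphi(\widehat L)$ and $0\le\varphi(L)\le\crit_q(L)$ for every ordering of the vertices. By Lemma \ref{lem:cells}, the following are $q$-admissible:
\begin{itemize}
\item $\beta_{q-1}(L;\F)$;
\item the number of summands $\Z/p^j$ in $H_{q-1}(L;\Z)$;
\item the indicator of $\widehat L\simeq F$, provided $H_{q-1}(F;\Z)\ne0$.
\end{itemize}
On any induced subcomplex of $L$, such a $\varphi$ is at most the number of $q$-ladders in $L$.

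\section{A Decomposition Result}\label{sec:decomp}

Let $X$ be any clique complex on $\{1,\dots,n\}$. Define $L^{(t)}$, good nodes and $W_n$ as in Section \ref{sec:main}, and put
\[
e_q=\sum_{t\text{ bad}}\crit_q(L^{(t)}).
\]
The next result is a homotopical counterpart of the Mayer--Vietoris decomposition in \cite{SSYH}.

\begin{proposition}\label{prop:decomp}
$X$ is homotopy equivalent to a CW complex that contains $W_n$ and has at most $e_q$ cells of dimension $q$ outside $W_n$, for every $q\ge2$.
\end{proposition}

\begin{proof}
Let $X^{(t)}$ be the complex on the first $t$ nodes. We build CW complexes $Z_1\subseteq Z_2\subseteq\cdots$, with $Z_1$ a base point, and homotopy equivalences $X^{(t)}\to Z_t$ that send node $1$ into the component of the base point. Given $Z_{t-1}$, the complex $X^{(t)}$ is homotopy equivalent to the mapping cone of the composite $f:L^{(t)}\to X^{(t-1)}\to Z_{t-1}$.

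If $t$ is bad, replace $L^{(t)}$ by the complex of Lemma \ref{lem:cells} and make $f$ cellular. The mapping cone $Z_t$ has $\crit_q(L^{(t)})$ new cells of each dimension $q\ge2$.

If $t$ is good, then $\widehat L^{(t)}$ lies in the star of node $1$ in $X^{(t-1)}$, which is contractible. So $f$ can be deformed to send $\widehat L^{(t)}$ to the base point and the isolated vertices to $0$-cells. If $\widehat L^{(t)}\ne\emptyset$, the mapping cone $Z_t$ is $Z_{t-1}\vee\Sigma\widehat L^{(t)}$ with some $1$-cells attached. Otherwise only cells of dimension at most $1$ are added.
\end{proof}

\section{Proof of Theorems \ref{thm:betti} and \ref{thm:homotopy}}\label{sec:proof}

We work under the assumptions of Section \ref{sec:hyp} and fix $q\ge2$. Consider a tuple of $2q$ distinct nodes earlier than $t$, ordered as in a ladder. Call it a \emph{potential ladder at $t$} if its nodes are joined to $t$ in $G^+$, the edges required of a ladder are in $G^+$, and the required non-edges are absent from $G^-$. Let $U_t$ be the number of potential ladders at $t$. Every $q$-ladder of $L^{(t)}$ is one, so $\crit_q(L^{(t)})\le U_t$.

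Our first estimate is the right one when $M_t$ is bounded.

\begin{lemma}\label{lem:small}
A given tuple is a potential ladder at $t$ with probability at most
\[
CM_t^{2q}\prod_s\omega(s)\mu_N(\{s\}),
\]
the product being over its positions. Hence $EU_t\le CM_t^{2q}$.
\end{lemma}

\begin{proof}
The edges to $t$ contribute at most $CM_t^{2q}\prod\mu_N(\{s\})$. It remains to extract $C\prod\omega(s)$ from the pairs inside the tuple, using \eqref{eq:H1} and \eqref{eq:ladder}. Note that $k(s,u)\le\omega(s)^2$ whenever $s<u$. For $s\notin\{z,x,w,y\}$, the edge $sy$ therefore supplies $\omega(s)$.

Suppose $x>1$. The edge $xy$ supplies $k(x,y)\le\omega(x)\omega(y)$. If $w<z$, the edge $zy$ supplies $\omega(z)^2\le\omega(z)\omega(w)$. If $w>z$, the edge $zy$ supplies $\omega(z)$, and the edge $wx$ supplies $\omega(w)$, whichever of $w$ and $x$ is earlier.

Suppose $x\le1$, so that $\omega(z)=\omega(x)=1$. The non-edge $zx$ supplies $(zx)^\gamma$, and the edge $xy$ supplies $x^{-\gamma}\omega(y)$. Their product is $z^\gamma\omega(y)$, which suffices if $w\le1$. If $w>1$, the edge $zw$ supplies a further factor $z^{-\gamma}\omega(w)$.

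The bound on $EU_t$ follows from \eqref{eq:integrals}.
\end{proof}

The next lemma is the key estimate. It shows that nodes of large degree contribute little.

\begin{lemma}\label{lem:large}
There is $r\in(0,1/\alpha)$ such that $E\crit_q(L^{(t)})\le CM_t^{\,r}$ whenever $M_t\ge1$.
\end{lemma}

\begin{proof}
Write $M=M_t$, fix a small $\epsilon>0$, and put
\[
M_*=\min(M,N^\chi),\qquad \ell=M_*^{-(1-\epsilon)/\chi}\in[1/N,1],\qquad Y=\ell^{-\gamma/\alpha}\ge1.
\]
If $t\le N\ell$, then $M\ge N$ and $N\ell=N^\epsilon$, so $\crit_q(L^{(t)})\le t^q\le M^{q\epsilon}$. Assume from now on that $t>N\ell$. We split the critical sequences by the position $y$ of their latest node.

\emph{Sequences with $y<Y$.} Fix a tuple with $y<Y$ and a node $i\le N\ell$ outside it. The function $k$ equals $1$ on every pair formed by $i$ and a node of the tuple, because $\ell^{-\gamma}Y^{-\alpha}=1$. So $i$ is joined in $G^-$ to $t$ and to the whole tuple with probability at least
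\[
c\min(1,MN^{-\chi}i^{-\gamma})\ge cM_*N^{-\chi}i^{-\gamma}.
\]
These events are independent of each other and of the event that the tuple is a potential ladder. Their probabilities sum to at least $cM_*\ell^\chi-C=cM_*^\epsilon-C$. The ladder of a critical sequence has no common neighbour in $L^{(t)}$. By Lemma \ref{lem:small}, the expected number of these sequences is therefore at most $CM^{2q}\exp(-cM_*^\epsilon)$. This is bounded, since $M\le N^{1+\alpha}$ gives $M\le M_*^{(1+\alpha)/\chi}$.

\emph{Sequences with $y\ge Y$.} These exist only if $t>NY$, that is, if $M<N\ell^\gamma$. In that case
\begin{equation}\label{eq:ell}
M\ell^\chi\le M^{\epsilon/\chi}.
\end{equation}
Indeed, the left side equals $M^\epsilon$ if $M\le N^\chi$, and otherwise it is at most $N\ell=N^\epsilon$.

We sum over $v_1,\dots,v_q$ and the single partner $z$. Besides the edges to $t$, we keep only the edges to $y$ and the non-edge $zx$. As in Lemma \ref{lem:small}, the non-edge $zx$ and the edge $xy$ have joint probability at most $C\omega(x)\omega(y)$. By \eqref{eq:integrals}, the sums over the nodes contribute as follows:
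\begin{itemize}
\item $z$, and each of the $q-2$ nodes $v_i\notin\{x,y\}$, at most $CMy^{-\alpha\chi/\gamma}\le CM\ell^\chi$;
\item $x$, at most $CM\int\omega\,d\mu_N\le CM$;
\item $y$, at most $CMY^{\chi-\alpha}=CM\ell^{\gamma(\alpha-\chi)/\alpha}$.
\end{itemize}
By \eqref{eq:ell}, the product is at most $CM^{r_0+O(\epsilon)}$ with $r_0=2-\gamma/\chi+\gamma/\alpha$. Finally,
\[
r_0-\frac1\alpha=2-\frac\gamma\chi-\frac\chi\alpha\le2-\frac\gamma\chi-\frac\chi\gamma<0,
\]
because $\alpha\le\gamma$ and $\gamma\ne\chi$. The lemma follows for small $\epsilon$.
\end{proof}

Next we show that the links that matter lie in the core. For $K>1$, let $J_K=(1/K,K]$. Let $\mathcal D_t(K)$ be the event that some vertex of $\widehat L^{(t)}$ has its position outside $J_K$ or is not adjacent to node $1$. This event contains the event that $t$ is bad.

\begin{lemma}\label{lem:local}
For every $A>0$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\sup_{t:\,M_t\le A}M_t^{-2q}\,E[U_t;\mathcal D_t(K)]=0.
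\]
\end{lemma}

\begin{proof}
Take $1<B<K$. By Lemma \ref{lem:small}, tuples with a position outside $J_B$ contribute at most $C(B^{-\chi}+B^{\chi-\alpha})M_t^{2q}$. Now condition on a given tuple in $J_B$ being a potential ladder. This affects only pairs among the tuple and $t$. Let $S$ be the set of earlier neighbours of $t$ in $G^+$. The event $\mathcal D_t(K)$ requires one of the following.
\begin{enumerate}
\item $S$ has a position at most $1/B$. This has probability at most $CAB^{-\chi}$.
\item $S$ contains an edge $su$ of $G^+$ with $1/B<s<u$ and $u>K$. The expected number of such edges is at most
\[
C\Big(2qB^\gamma+A\int\min(B^\gamma,s^{-\gamma})\,\mu(ds)\Big)AK^{\chi-\alpha},
\]
and the integral is finite.
\item A node of $S$ in $J_K$ is not joined to node $1$ in $G^-$. By \eqref{eq:H1}, this has probability at most $C(2q+AK^\chi)(K/N)^\gamma$ for large $n$.
\end{enumerate}
Let $n\to\infty$, then $K\to\infty$, and then $B\to\infty$.
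\end{proof}

Let $\varphi$ be $q$-admissible. Let $\Phi_K(M)$ be the mean of $\varphi$ on the clique complex spanned by the Poisson points in $J_K$. The proofs of Lemmas \ref{lem:small} and \ref{lem:local} apply to the Poisson graph, with $\mu$ in place of $\mu_N$, with the Mecke formula \cite{LP} in place of the sum over tuples, and with item 3 omitted. They give
\begin{equation}\label{eq:poisson}
\Phi(M)\le CM^{2q},\qquad \lim_{K\to\infty}\sup_{0<M\le A}M^{-2q}|\Phi(M)-\Phi_K(M)|=0.
\end{equation}
Let $g_j(s_1,\dots,s_j)$ be the mean of $\varphi$ on the random clique complex with these $j$ points. It is continuous. It vanishes for $j<2q$ and is at most $j!/(j-2q)!$ otherwise. We have
\begin{equation}\label{eq:series}
\Phi_K(M)=e^{-M\mu(J_K)}\sum_{j\ge2q}\frac{M^j}{j!}\int_{J_K^j}g_j\,d\mu^{\otimes j}.
\end{equation}
By \eqref{eq:poisson} and \eqref{eq:series}, the function $M^{-2q}\Phi(M)$ extends continuously to $[0,\infty)$, with
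\begin{equation}\label{eq:zero}
\lim_{M\to0}M^{-2q}\Phi(M)=\frac1{(2q)!}\int g_{2q}\,d\mu^{\otimes2q}<\infty.
\end{equation}

\begin{proposition}\label{prop:lln}
We have $Ee_q=o(a_q)$. For every $q$-admissible $\varphi$, the constant $I_q(\varphi)$ is finite, and $a_q^{-1}\sum_{t\le n}\varphi(L^{(t)})\to I_q(\varphi)$ in $L^1$.
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1)$ and put $A=\delta^{-\alpha}$. Lemma \ref{lem:large} and the definition of $a_q$ give
\begin{equation}\label{eq:sums}
\sum_{t\le\delta R}E\crit_q(L^{(t)})\le C\delta^{1-r\alpha}R,\qquad \sum_{\delta R<t\le n}M_t^{2q}\le C_\delta\,a_q.
\end{equation}
Also $R\le a_q$ for large $n$. By Lemma \ref{lem:local}, the bad nodes $t>\delta R$ contribute $o(a_q)$ to $Ee_q$. Letting $\delta\to0$ proves the first claim.

For the second claim, fix $K$ and consider nodes $t>\delta R$. They have $M_t\le A$, and their positions exceed $K$ for large $n$. In the next three steps, constants may depend on $K$ and $\delta$, and all estimates are uniform in $t$.

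\emph{Truncation.} Let $S_t$ be the set of neighbours of $t$ in $G^+$ with positions in $J_K$. Let $\xi_t$ be the value of $\varphi$ on the clique complex of $G^+$ on $S_t$. Then $\xi_t\le Q_t$, where $Q_t=|S_t|(|S_t|-1)\cdots(|S_t|-2q+1)$. The size $|S_t|$ is a sum of $O(N)$ independent indicators, each with mean $O(M_t/N)$. Hence, for each fixed $j$ and each node $i$,
\begin{equation}\label{eq:moments}
E[Q_t|S_t|^j]=O(M_t^{2q}),\qquad E[Q_t;\,i\in S_t]=O(M_t^{2q}/N).
\end{equation}
Given $S_t$, each pair in $S_t\cup\{t\}$ lies in $G^+\setminus G^-$ with probability $o(1)$, by \eqref{eq:H2}. So replacing $G^+$ by $G$ in the definitions of $S_t$ and $\xi_t$ changes $\xi_t$ by $o(M_t^{2q})$ in $L^1$. The resulting variable equals $\varphi(L^{(t)})$ outside $\mathcal D_t(K)$, and both lie in $[0,U_t]$. Thus
\begin{equation}\label{eq:trunc}
E|\varphi(L^{(t)})-\xi_t|\le E[U_t;\mathcal D_t(K)]+o(M_t^{2q}).
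\end{equation}

\emph{Mean.} By \eqref{eq:H2} and $\kappa(x)\sim x$, for fixed $j$ and distinct positions in $J_K$,
\[
P(S_t=\{s_1,\dots,s_j\})=(1+o(1))\,e^{-M_t\mu(J_K)}M_t^j\prod_i\mu_N(\{s_i\}).
\]
Given this event, $\xi_t$ has mean $g_j(s_1,\dots,s_j)+o(1)$. By convergence of Riemann sums, $E[\xi_t;|S_t|=j]$ differs from the $j$th term of \eqref{eq:series} by $o(M_t^j)$. Both are at most $(CM_t)^j/(j-2q)!$. Summing over $j$ gives
\begin{equation}\label{eq:mean}
E\xi_t=\Phi_K(M_t)+o(M_t^{2q}).
\end{equation}

\emph{Variance.} For $t\ne t'$, the sets $S_t$ and $S_{t'}$ are independent. Given disjoint values of these sets, $\xi_t$ and $\xi_{t'}$ are independent. By \eqref{eq:moments},
\[
\operatorname{Cov}(\xi_t,\xi_{t'})\le\sum_iE[Q_t;\,i\in S_t]\,E[Q_{t'};\,i\in S_{t'}]=O(M_t^{2q}M_{t'}^{2q}/N),
\]
and $E\xi_t^2=O(M_t^{2q})$. Hence $\operatorname{Var}\sum_{t>\delta R}\xi_t=O(a_q+a_q^2/N)=o(a_q^2)$.

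\emph{Conclusion.} Combine the variance bound with \eqref{eq:trunc} and \eqref{eq:mean}. Then let $K\to\infty$, using Lemma \ref{lem:local} and \eqref{eq:poisson}. We obtain
\[
E\Big|\sum_{\delta R<t\le n}\big(\varphi(L^{(t)})-\Phi(M_t)\big)\Big|=o(a_q).
\]
If $2q\alpha\le1$, the terms with $t/R$ bounded contribute $o(a_q)$. By \eqref{eq:zero}, $a_q^{-1}\sum_{t>\delta R}\Phi(M_t)$ then converges to $I_q(\varphi)$. If $2q\alpha>1$, it is a Riemann sum converging to $\int_\delta^\infty\Phi(u^{-\alpha})\,du$. This integral is bounded uniformly in $\delta$, because $\sum_tE\varphi(L^{(t)})\le CR$ by Lemmas \ref{lem:small} and \ref{lem:large}. In both cases, letting $\delta\to0$ in \eqref{eq:sums} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:betti} and \ref{thm:homotopy}]
Propositions \ref{prop:decomp} and \ref{prop:lln} give part 1 of Theorem \ref{thm:homotopy}. For $q\ge2$ and any coefficients,
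\[
H_q(W_n)\cong\bigoplus_{t\text{ good}}H_{q-1}(L^{(t)}).
\]
Restricting a sum $\sum_t\varphi(L^{(t)})$ to good nodes changes it by at most $e_q$. Moreover $E(e_q+e_{q+1})=o(a_q)$, since $a_{q+1}=O(a_q)$. All the convergence statements now follow from Lemma \ref{lem:algebra} and Proposition \ref{prop:lln}, applied to the three admissible functions listed in Section \ref{sec:prelim}.

It remains to show that the limits are positive. For large $B$, all connection probabilities inside $(B,2B]$ lie strictly between $0$ and $1$. So $2q$ points in this interval span an octahedral $(q-1)$-sphere with positive probability. By \eqref{eq:zero}, this settles the case $2q\alpha\le1$.

For $2q\alpha>1$, let $F$ be a connected clique complex with $f\ge2$ vertices, and fix $M$. With positive probability, the Poisson process has no point in $(0,B]$ and its points in $(B,2B]$ span a copy of $F$. Given this, the expected number of other edges is at most $C(fB^{-\gamma}+MB^{1-2\gamma})MB^{\chi-\alpha}$, which is less than $1$ for large $B$. Hence $P(\Lambda(M)\cong F)>0$ for every $M$. Every finite complex is homotopy equivalent to a clique complex, by barycentric subdivision. Apply this to a $(q-1)$-sphere, to the complex in part 2, and to a Moore space with $H_{q-1}=\Z/p^j$.
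\end{proof}

\section{Proof of Theorem \ref{thm:cm}}\label{sec:cm}

It suffices to prove Proposition \ref{prop:lln} in probability, since the deduction above then applies unchanged. Choose $\epsilon>0$ so that $n'=\lfloor n^{1-\epsilon}\rfloor$ satisfies $n'/R\to\infty$. Call the nodes $1,\dots,n'$ and their half-edges \emph{heavy}, and the others \emph{light}. There are $D'=\Theta(n^{1-\epsilon\chi})$ heavy half-edges.

\paragraph{Heavy Nodes} Let $T$ be the number of pairs in the matching with both half-edges heavy. Its mean $\binom{D'}2/(D-1)$ tends to infinity, and $E[T(T-1)]\sim(ET)^2$. So $T/ET\to1$ in probability. Given $T$, these pairs form a uniform partial matching of size $T$, which we generate as follows.

Give each pair of heavy nodes $i<j$ a Poisson clock of rate $d_id_j/D$, and each loop $ii$ a clock of rate $\binom{d_i}2/D$. Each ring carries a uniform mark in $[0,1]$. All of these are independent of each other and of $T$. Accept a ring of $ij$ if its mark is at most the fraction of pairs of half-edges at $i$ and $j$ that are both still free. In that case, match a uniformly chosen such pair. Every free pair is matched at the same rate $1/D$, so the first $T$ matches have the required law.

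Up to time $2$, the number of rings involving $i$ is Poisson with mean $O(d_in^{-\epsilon\chi})$, and $d_i\ge cn^{\epsilon\gamma}$. By a Chernoff bound, with high probability every heavy node $i$ is involved in at most $d_i/\log n$ of these rings. All rings up to time $2$ with marks below $1-C/\log n$ are then accepted. The total rate of the clocks is $\binom{D'}2/D\sim ET$, so the time of the $T$th match tends to $1$ in probability.

Let $\epsilon_n\to0$ slowly. Let $G^+$ consist of the pairs $i<j$ that ring by time $1+\epsilon_n$. Let $G^-$ consist of those that ring by time $1-\epsilon_n$ with a mark below $1-\epsilon_n$. With high probability, the graph on the heavy nodes lies between $G^-$ and $G^+$. Different pairs are independent, and
\[
P(ij\in G^\pm)=1-\exp\big(-(1+o(1))\,d_id_j/D\big).
\]
By \eqref{eq:degrees}, conditions \eqref{eq:H1} and \eqref{eq:H2} hold. After modifying the graph on an event of vanishing probability, we may apply Proposition \ref{prop:lln} with $n'$ in place of $n$. Note that $a_q=R$ for both $n'$ and $n$.

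\paragraph{Light Nodes} It remains to show that $R^{-1}\sum_{t>n'}\crit_q(L^{(t)})\to0$ in probability. Condition on the whole construction above. The law of the rest of the matching is invariant under permutations of the light half-edges. Hence any $j$ given pairs of half-edges, each containing a light one, are all present with probability at most $(D-D'-2j)^{-j}$. So any bounded set of edges $su$, each with a light endpoint, is present with conditional probability at most $C\prod k(s,u)$. Here edges with $k(s,u)=1$ are simply dropped.

Extend $G^\pm$ by the actual edges at the light nodes. The proof of Lemma \ref{lem:small} uses only product upper bounds of this kind, together with one non-edge between positions at most $1$, which are heavy. It therefore gives $EU_t\le CM_t^{2q}$ for light $t$ as well. With high probability $\crit_q(L^{(t)})\le U_t$ for all $t$, and
\[
\sum_{t>n'}M_t^{2q}\le CR\,(n'/R)^{1-2q\gamma}=o(R).
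\]
Markov's inequality completes the proof. \qed

\section{Proof of Theorem \ref{thm:geo}}\label{sec:geo}

Let $X$ be the clique complex, and let $X_K$ be its subcomplex on the nodes of weight greater than $K$.

\paragraph{Large Weights} Order the nodes by decreasing weight. Those of weight above $\sqrt n$ span a simplex. Let $v$ have weight $w\le\sqrt n$, and let $L$ be the complex on its heavier neighbours. Suppose some node $z$ has $w_z\ge2^dw$ and $\operatorname{dist}(v,z)^d\le w^2$. Then $z\in L$, and every $u\in L$ satisfies
\[
\operatorname{dist}(u,z)\le(ww_u)^{1/d}+w^{2/d}\le2(ww_u)^{1/d}\le(w_zw_u)^{1/d}.
\]
So $L$ is a cone. There is no such $z$ with probability at most $\exp(-cw^{3-\tau})$. The number $|L|$ of vertices of $L$ is Poisson with mean $O(w)$. By the Mayer--Vietoris sequence, adding $v$ raises $\beta_j$ by at most $(1+|L|)^j$, and not at all if $L$ is a cone. The Mecke formula and the Cauchy--Schwarz inequality give
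\[
E\beta_j(X_K)\le1+Cn\int_K^\infty w^{j-\tau}\exp(-cw^{3-\tau})\,dw.
\]
By the exact sequence of the pair, $|\beta_q(X)-\beta_q(X,X_K)|\le\beta_q(X_K)+\beta_{q-1}(X_K)$. Given $\epsilon>0$, we can thus fix $K$ so that this has mean at most $\epsilon n$ for large $n$.

\paragraph{Small Weights} We use a decomposition into boxes, as is standard for geometric complexes \cite{YSA}. The chain complex of $(X,X_K)$ has a basis consisting of the simplices with a node of weight at most $K$. Place $\lfloor n^{1/d}/B\rfloor^d$ disjoint cubes of side $B$ in the torus. The basis simplices that lie in a single cube span a subcomplex. It is a direct sum of i.i.d.\ chain complexes whose law does not depend on $n$ for large $n$. So its $q$th Betti number, divided by $n$, converges in $L^1$.

This Betti number differs from $\beta_q(X,X_K)$ by at most the number of the other basis simplices of dimensions $q$ and $q+1$. Each of these has a node of weight at most $K$ that lies in no cube, or lies within $\sqrt B$ of the boundary of its cube, or has a neighbour farther away than $\sqrt B$. Since the weights have finite mean, the probability of these events tends to $0$ as $n\to\infty$ and then $B\to\infty$. The degree of such a node is Poisson with mean $O(K)$. By the Cauchy--Schwarz inequality, the expected number of these simplices is at most $\epsilon n$ for large $B$ and $n$.

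Hence for each $\epsilon$ there is a constant $c_\epsilon$ with $\limsup_nE|\beta_q(X)/n-c_\epsilon|\le2\epsilon$. This implies convergence in $L^1$ to a finite constant.

\paragraph{Positivity} Let $\theta>0$ be small, and let $s_i=i\theta$ for $0\le i\le q$. On a coordinate axis, place a node $u_i$ of weight $(2+2s_i)^d$ at $-2-4s_i+2s_i^2$, and a node $v_i$ of weight $(2-2s_i)^d$ at $2-4s_i-2s_i^2+\theta^2$. The $u_i$ form a clique, and so do the $v_i$. Moreover
\[
\operatorname{dist}(u_i,v_j)-(w_{u_i}w_{v_j})^{1/d}=\theta^2-2(s_i-s_j)^2,
\]
which is positive for $i=j$ and negative otherwise. These nodes span an octahedral $q$-sphere, and so do all small perturbations of them. The number of their other neighbours is Poisson with bounded mean. By the Mecke formula, the expected number of components of $X$ that are $q$-spheres is at least $cn$. \qed

\section{Proof of Proposition \ref{prop:hubs}}\label{sec:hubs}

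Choose $h$ so that $p=(N/h)^{2\gamma}$ satisfies $hp^{q+1}\sim1/\log n$. Then $h=N^{\theta+o(1)}$ with
\[
\theta=\frac{2\gamma(q+1)}{2\gamma(q+1)-1}\in(1,3/2).
\]
Since $N=\Theta(n^{(3-\tau)/2})$, we have $h=o(n)$.

Nodes in $(h,2h]$ are joined with probability $\Theta(p)$, and $hp^q\to\infty$. By the second moment method, with high probability they span at least $cf$ simplices of dimension $q$, where
\[
f=h^{q+1}p^{q(q+1)/2}=h^{1+q/2+o(1)}.
\]
The expected number of $(q-1)$-simplices that they span is $O(f/(hp^q))=o(f)$. Given that one of these $q$-simplices is present, it has a common neighbour among the undeleted nodes with probability at most
\[
C\sum_{j>h}\big(p\,(h/j)^\gamma\big)^{q+1}\le Chp^{q+1}=o(1).
\]
So with high probability at least $cf/2$ of them are maximal. The cycles supported on these maximal simplices form a space of dimension at least $cf/2-o(f)$, and none of them except $0$ is a boundary. Since $\theta>1$, the claim follows. \qed

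\section{Future Directions}\label{sec:future}

Our results are of first order, and the fluctuations remain open. For i.i.d.\ degrees we expect the largest hubs to produce non-Gaussian limits.

We have not treated $\alpha<\chi$, where there is no dense core, or geometric models with long edges. It would also be useful to know how large the dimension can grow with $n$ before the homology vanishes.

Proposition \ref{prop:hubs} examines a single stage of an attack on the hubs. The whole evolution of $\beta_q$ under such an attack, which should pass from the behaviour found here to that of Erd\H{o}s--R\'enyi complexes, is not known.

\end{document}
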